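# FROM DISORDERED CRYSTAL TO GLASS: A SHARP LIMIT ON THE LINEAR SPECIFIC HEAT

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the phonon model of Yáñez, Molina and Mattis at finite anharmonicity $\xi$, at every temperature, and for an arbitrary spectrum of the random scattering matrix. Its specific heat obeys a bound on $\int c\,dT/T^2$ that is sharp as $\xi\to0$. No spectrum therefore gives $c\propto T$ as $T\to0$. The glass instead has $c\propto T^p$, and every $1<p\le3$ occurs. For the original disorder $p=3$, and we trace the reported linear term to an error in a coupling-constant integral. A different disorder does give $c\propto T$ for every $g>1/2$ at small $\xi$. That law holds down to an exponentially low temperature, which is the lowest the bound permits.

PACS numbers: 63.50.+x, 63.20.Ry, 65.60.+a

---

The nearly linear specific heat of insulating glasses [1] is usually ascribed to tunnelling two-level systems [2]. Mattis and Molina proposed that phonons alone could produce it, once disorder destabilizes them and anharmonicity restores stability [3]. Yáñez, Molina and Mattis (YMM) carried this programme to the simple-cubic lattice [4]. Taking the anharmonicity to zero, they reported $c\propto T^3$ for disorder $g<1/2$ and $c\propto T$ for $g>1/2$.

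Later work on related models points both ways. Replica calculations for marginal mean-field glasses with Gaussian disorder find that the linear term cancels and leaves $T^3$ [5]. Effective-medium theories likewise give an $\omega^2$ density of states at the instability [6]. Flat spectra, which give a linear law, appear near isostaticity [7], and a variational treatment of local double wells also gives a linear law [8]. The influence of the edge of the coupling spectrum has recently been studied for classical fields [9].

Here we determine which low-temperature laws the mechanism of [3,4] can produce, keeping the full quartic quantum Hamiltonian and using no replicas. The free energy is found by the approximating-Hamiltonian method [10], with condensation into the softest mode as in spherical spin glasses [11]. The low-frequency spectrum is a case of the tail theory of free products [12], and we derive the form we need. To our knowledge the following findings are new.

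1. For every disorder spectrum and every $\xi>0$, the specific heat satisfies the explicit bound (18), and $c/T\to0$.
2. The exponent in the glassy phase is fixed by the edge of the disorder spectrum and takes every value in $(1,3]$. The amplitudes are given in closed form in (20).
3. The borderline edge gives a linear law over an exponentially wide range of $T$, without tuning of $g$, and saturates the bound.
4. For the disorder of YMM, $c\propto T^3$ on both sides of the transition. Their linear coefficient is exactly the residue of one incorrect factor.

**THE HAMILTONIAN.** We set $\hbar=k_B=\omega_0=1$ and quote extensive quantities per mode. Let $x,p\in\mathbb R^N$ be the normal coordinates and momenta of the reference crystal, with uniform translations removed. Let $A$ be the diagonal matrix of its squared frequencies, and let $u=A^{1/2}x$ be the strain. Equations (1)–(3) of [4] add up to

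$$
H=\tfrac12|p|^2+\tfrac12\,u\cdot(1+gM)u+\frac{\xi}{4N}|u|^4 , \tag{1}
$$

where $g,\xi>0$ and our $\xi$ is 16 times theirs. We make three assumptions as $N\to\infty$.

(A) $0<A\le a_+$, and $N^{-1}\mathrm{Tr}A^{-1}$ is bounded. The eigenvalue distribution of $A$ tends to a law $\mu$ with the Debye behaviour $\mu[0,a]\sim\ell_0a^{3/2}$ as $a\to0$. We write $\bar a=\int a\,d\mu$ and $\kappa=\int a^{-1}d\mu$.

(B) $M$ is real symmetric with bounded norm. Its eigenvalue distribution converges, and its lowest eigenvalue tends to the lower end $-b<0$ of the limiting spectrum.

(C) $A$ and $M$ are asymptotically free.

Assumption (C) says that the scattering favours no particular phonons. Both (B) and (C) hold almost surely in the following two cases [13]:

- $M$ is a Wigner matrix, with i.i.d. entries of mean zero, variance $1/N$ and size $O(N^{-1/2})$. Then $b=2$. This is the real form of the random-phase disorder, and we recover the self-energy equation of YMM from it below.
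- $M=VM_0V^{T}$, where $V$ is a Haar-distributed orthogonal matrix and $M_0$ is any diagonal matrix obeying (B).

Put $K=g(M+b)$ and $r=gb-1$, so that the harmonic lattice is unstable for $r>0$. The limiting spectral law $\nu$ of $K$ has support beginning at zero. We write $G(\delta)=\int d\nu(k)/(k+\delta)$. For any $\delta>0$,

$$
H=H_\delta-\frac{N(\delta+r)^2}{4\xi}+\frac{N\xi}{4}\Big(\frac{|u|^2}{N}-\frac{\delta+r}{\xi}\Big)^2 . \tag{2}
$$

Here $H_\delta=\frac12|p|^2+\frac12x\cdot D_\delta x$ and $D_\delta=A^{1/2}(K+\delta)A^{1/2}$. This harmonic system is stable for large $N$.

Let $n_\delta$ be the limiting law of the eigenvalues $\lambda=\omega^2$ of $D_\delta$. The free energy and specific heat of $H_\delta$ are

$$
h(\delta,T)=T\!\int\!\log\Big(2\sinh\frac{\sqrt\lambda}{2T}\Big)dn_\delta,\qquad
c_h(\delta,T)=\int c_E\Big(\frac{\sqrt\lambda}{T}\Big)dn_\delta , \tag{3}
$$

with $c_E(x)=(x/2)^2/\sinh^2(x/2)$. The logarithm causes no difficulty in the limit because $N^{-1}\mathrm{Tr}D_\delta^{-1}$ is bounded. The mean-square strain $Q=2\partial_\delta h$ is the Matsubara sum

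$$
Q(\delta,T)=T\sum_{j\in\mathbb Z}\chi(\delta,2\pi jT),\qquad
\chi(\delta,y)=\lim_{N\to\infty}\frac1N\mathrm{Tr}\,(K+\delta+y^2A^{-1})^{-1}. \tag{4}
$$

For $y\neq0$ the trace equals $\mathrm{Tr}\,A(D_\delta+y^2)^{-1}$, so the limit exists by (C). Also $\chi(\delta,0)=G(\delta)$.

The matrix inverted in (4) has Hermitian part at least $\mathrm{Re}\,\delta+\mathrm{Re}\,y^2/a_+-o(1)$. The finite-$N$ sums are therefore locally bounded for $\mathrm{Re}\,\delta>0$, $|\arg T|<\pi/4$. By Vitali's theorem they converge with all their derivatives, and $Q$ is analytic. At zero temperature $Q(\delta,0)=\pi^{-1}\int_0^\infty\chi\,dy$. Values at $\delta=0$ are understood as monotone limits and may be infinite.

We shall need

$$
0\le\partial_TQ\le\min\{G(\delta),\,c_h/\delta\},\qquad -\partial_\delta Q\ge T|G'(\delta)| . \tag{5}
$$

The first inequalities follow from $\partial_TQ=\lim N^{-1}\mathrm{Tr}[AD_\delta^{-1}c_E(D_\delta^{1/2}/T)]$, using either $c_E\le1$ or $A\le(1+o(1))D_\delta/\delta$. For the last, each term of (4) decreases with $\delta$, and we keep only $j=0$.

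Each eigenvalue of $D_\delta$ increases with $\delta$ at a rate at most $a_+$, and $-1\le(\log c_E)'\le0$. Hence $c_h$ decreases with $\delta$, and

$$
e^{-\sqrt{a_+\delta}/T}\,c_h(0,T)\le c_h(\delta,T)\le c_h(0,T). \tag{6}
$$

**THE FREE ENERGY.** *Under (A)–(C), the limiting free energy of (1) at any $T>0$ is*

$$
f(T)=\sup_{\delta>0}\Big[h(\delta,T)-\frac{(\delta+r)^2}{4\xi}\Big]. \tag{7}
$$

The bracket is strictly concave in $\delta$. Its maximizer $\delta(T)\ge0$ is determined by

$$
\xi Q(\delta,T)\le\delta+r,\qquad\text{with equality if }\delta>0. \tag{8}
$$

Dropping the last term of (2) shows that the free energy is at least (7).

For the opposite inequality, take $\delta=\delta(T)$ if this is positive, and any $\delta>0$ otherwise. Then $m=(\delta+r)/\xi-Q(\delta,T)\ge0$. Let $e$ be a lowest unit eigenvector of $K$, whose eigenvalue is $o(1)$. As a trial state, use the Gibbs state of $H_\delta$ translated so that $\langle u\rangle=\sqrt{Nm}\,e$. The translation leaves the entropy unchanged and raises $\langle H_\delta\rangle$ by $\frac12Nm(\delta+o(1))$.

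In this state $u$ is Gaussian. Its covariance $\Gamma$ is the matrix version of the sum (4), so $\|\Gamma\|=O(1)$. The mean of $|u|^2/N$ tends to $(\delta+r)/\xi$, and its variance is

$$
N^{-2}\big(2\,\mathrm{Tr}\,\Gamma^2+4Nm\,e\cdot\Gamma e\big)=O(1/N).
$$

The last term of (2) thus contributes $o(N)$. By the Gibbs variational principle, the free energy exceeds the bracket in (7) by at most $m\delta/2$. If $\delta(T)>0$ then $m=0$. Otherwise $m\le(\delta+r)/\xi$, and we let $\delta\to0$. This proves (7).

By (5) and (8), $\delta(T)$ is continuous and nondecreasing. It vanishes on an interval $0<T\le T_c$, which may be empty. The entropy is that of $H_{\delta(T)}$, so there is no latent heat. For $T\ne T_c$, differentiating (7) and (8) gives the specific heat

$$
c(T)=c_h(\delta(T),T)-\Delta , \tag{9}
$$

where $\Delta=0$ below $T_c$. Above $T_c$, (5) yields

$$
0\le\Delta=\frac{\xi T(\partial_TQ)^2}{2(1-\xi\,\partial_\delta Q)}
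\le\min\Big\{\frac{G(\delta)^2}{2|G'(\delta)|},\ \frac{\xi Tc_h^2}{2\delta^2}\Big\}. \tag{10}
$$

Concavity of $f$ gives $c\ge0$.

Below $T_c$ the spectrum is that of $D_0\propto g$. There $c$ is exactly a function of $T/\sqrt g$ alone, independent of $\xi$. The scaling that YMM noticed in their self-energy is thus a law of corresponding states for the full Hamiltonian.

**RESULTS FOR THE SPECTRUM.** For a law $\rho$ on $(0,\infty)$, the function $\Psi_\rho(z)=\int z(\lambda+z)^{-1}d\rho$ increases from 0 to 1. Let $\nu_\delta$ be $\nu$ shifted by $\delta$. Given $z=y^2>0$, define $t$ and $\epsilon$ by

$$
\Psi_\mu(t)=\Psi_{\nu_\delta}(\epsilon)=\Psi_{n_\delta}(z)\equiv\Psi .
$$

By (C), $n_\delta$ is the free multiplicative convolution of $\mu$ and $\nu_\delta$. The multiplicativity of the $S$-transform [14] is then the statement

$$
t\epsilon=z\,\Psi/(1-\Psi). \tag{11}
$$

It holds for $\delta>0$, and also for $\delta=0$ if $\nu$ has no atom at zero. Solving for $\epsilon$,

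$$
\epsilon=\kappa(t)\,z,\qquad
\kappa(t)=\frac{\int(a+t)^{-1}d\mu}{\int a(a+t)^{-1}d\mu},\qquad
\frac1{\bar a}\le\kappa(t)\le\kappa . \tag{12}
$$

The two bounds are Chebyshev's inequality for oppositely ordered functions. It is applied to the pair $a$, $(a+t)^{-1}$ and to the pair $a^{-1}$, $a(a+t)^{-1}$. Moreover $\kappa(t)\to\kappa$ as $z\to0$. If $\nu$ has no atom at zero this convergence is uniform in $\delta$, because $\Psi_{n_\delta}\le\Psi_{n_0}$.

To find $\chi$, consider

$$
L=\int\log(a+t)\,d\mu+\int\log(k+\delta+\epsilon)\,d\nu-\log(1+t\epsilon/z).
$$

By (11), $L$ is stationary in $t$ and $\epsilon$, and $dL/dz=\Psi/z$. Also $L-\log z\to0$ as $z\to\infty$. Hence $L=\int\log(\lambda+z)\,dn_\delta$. Differentiation in $\delta$ gives

$$
\chi(\delta,y)=G\big(\delta+\kappa(t)y^2\big),\qquad
\int\frac{dn_\delta}{\lambda+y^2}=\frac{\epsilon\,G(\delta+\epsilon)}{y^2}=\kappa(t)\,\chi(\delta,y). \tag{13}
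$$

Integrating over $y$ and using (12), we obtain

$$
\int\frac{dn_\delta}{\sqrt\lambda}\le2\kappa\,Q(\delta,0),\qquad
Q(\delta,0)\le\frac12\sqrt{\frac{\bar a}{\delta}} . \tag{14}
$$

These extend to $\delta=0$ by monotone convergence. The first inequality is the central one. It says that soft modes cannot accumulate without producing zero-point strain, to which the quartic term responds. Equations (12) and (13) also show that $Q(0,0)$ is finite exactly when $\int k^{-1/2}d\nu$ is finite.

For the low-frequency spectrum at $\delta=0$ we assume a power-law edge,

$$
\nu[0,k]\sim\ell\,k^\alpha\quad(k\to0),\qquad \ell,\alpha>0 . \tag{15}
$$

*Then, as $\lambda\to0$,*

$$
n_\delta[0,\lambda]\sim
\begin{cases}
\ell_0\,[G(\delta)\lambda]^{3/2}, & \delta>0,\\[2pt]
\ell\,(\kappa\lambda)^\alpha, & \delta=0,\ \alpha<3/2,\\[2pt]
\big[\ell_0G(0)^{3/2}+\ell\kappa^{3/2}\mathbf 1_{\alpha=3/2}\big]\lambda^{3/2}, & \delta=0,\ \alpha\ge3/2 .
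\end{cases} \tag{16}
$$

The first line does not require (15).

For the proof, set $\Phi_\rho=\Psi_\rho-z\Psi_\rho'=\int z^2(\lambda+z)^{-2}d\rho$. We use Karamata's theorem for Stieltjes transforms [15], in its form at the origin. For $0<\beta<2$,

$$
\rho[0,\lambda]\sim C\lambda^\beta\quad\Longleftrightarrow\quad
\Phi_\rho(z)\sim\Gamma(1+\beta)\Gamma(2-\beta)\,Cz^\beta .
$$

Let $X_\rho=\Phi_\rho/(\Psi_\rho-\Phi_\rho)$. Differentiating the logarithm of (11) with respect to $\log\Psi$ gives

$$
X_{n_\delta}(z)=X_\mu(t)+X_{\nu_\delta}(\epsilon)-\frac{\Psi}{1-\Psi}. \tag{17}
$$

As $z\to0$ we have $\epsilon\sim\kappa z$ and $t\sim\Psi/\kappa$. Therefore $\Phi_\mu(t)\asymp\Psi^{3/2}$ and $X_\mu\asymp\Psi^{1/2}$, so the last term of (17) is negligible.

If $\delta=0$ and $\alpha<1$, then $X_\nu\to(1-\alpha)/\alpha$ and this term dominates. In all other cases $X_{\nu_\delta}\to0$. Either way,

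$$
\Phi_{n_\delta}(z)\sim\Phi_\mu(t)+\Phi_{\nu_\delta}(\epsilon).
$$

If $\delta=0$ and $\alpha<3/2$, the first term is $o(\epsilon^\alpha)$. Indeed, $\Psi=\epsilon G(\epsilon)$ is $O(\epsilon^\alpha)$ for $\alpha<1$ and $O(\epsilon\log\epsilon^{-1})$ for $\alpha\ge1$.

In the remaining cases $t\sim G(\delta)z$. The second term is then $o(z^{3/2})$ unless $\delta=0$ and $\alpha=3/2$, when both terms contribute. Karamata's theorem now gives (16).

Finally, integration by parts in (3) shows that $n_\delta[0,\lambda]\sim C\lambda^{p/2}$ implies $c_h\sim J(p)\,CT^p$, where

$$
J(p)=p\,\Gamma(p+2)\,\zeta(p+1),\qquad J(1)=\pi^2/3,\qquad J(3)=4\pi^4/5 .
$$

**THE SPECIFIC HEAT.** We begin with the bound that holds for all disorder. *Under (A)–(C) alone, $c(T)/T\to0$ as $T\to0$, and*

$$
\boxed{\ \int_0^\infty\frac{c(T)}{T^2}\,dT\ \le\ \frac{2\pi^2}{3}\,\kappa
\left[\frac{\max(r,0)}{\xi}+\Big(\frac{\bar a}{4\xi}\Big)^{1/3}\right].\ } \tag{18}
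$$

The disorder enters the right side only through its instability threshold.

To prove this, let $\delta_0=\lim_{T\to0}\delta(T)$ and $Q_0=Q(\delta_0,0)$. Equations (5) and (8) give $\xi Q_0\le\delta_0+r$. Equation (14) gives $\delta_0\le\bar a/(4Q_0^2)$. Thus $\xi Q_0\le r+\bar a/(4Q_0^2)$, which forces $Q_0$ to be no larger than the bracket in (18).

By (9) and monotonicity in $\delta$, $c(T)\le c_h(\delta_0,T)$. Since $\int_0^\infty c_E\,dx=\pi^2/3$,

$$
\int_0^\infty\frac{c_h(\delta_0,T)}{T^2}\,dT=\frac{\pi^2}{3}\int\frac{dn_{\delta_0}}{\sqrt\lambda}\le\frac{2\pi^2}{3}\kappa Q_0 .
$$

This proves (18). Next, $c_h(\delta_0,T)/T=\int\lambda^{-1/2}\,x\,c_E(x)\,dn_{\delta_0}$ with $x=\sqrt\lambda/T$. The function $xc_E(x)$ is bounded and vanishes at infinity, so $c/T\to0$ by dominated convergence.

We next find the actual law. *In the disordered crystal, defined by $r<\xi Q(0,0)$, one has $\delta_0>0$ and*

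$$
c\sim J(3)\,\ell_0\,G(\delta_0)^{3/2}\,T^3 . \tag{19}
$$

Indeed, $\delta_0=0$ would contradict $\xi Q_0\le\delta_0+r$. For any $\eta>0$ and small enough $T$, $c_h(\delta(T),T)$ lies between $c_h(\delta_0+\eta,T)$ and $c_h(\delta_0,T)$. By (10), $\Delta=O(T^7)$. Applying (16) and letting $\eta\to0$ gives (19).

The glass is defined by $r>\xi Q(0,0)$, which under (15) requires $\alpha>1/2$. Since $Q(0,0)\propto g^{-1/2}$, it then occupies a whole half-line $g>g_c(\xi)$, and $g_c\to1/b$ as $\xi\to0$. *Throughout the glass, as $T\to0$,*

$$
c\sim
\begin{cases}
J(2\alpha)\,\ell\,\kappa^\alpha\,T^{2\alpha}, & 1/2<\alpha<3/2,\\[2pt]
J(3)\big[\ell_0G(0)^{3/2}+\ell\kappa^{3/2}\mathbf 1_{\alpha=3/2}\big]T^3, & \alpha\ge3/2 .
\end{cases} \tag{20}
$$

By (16), it suffices to show that $c\sim c_h(0,T)$. Whenever $\delta(T)>0$, Eqs. (5) and (8) give

$$
T\,G(\delta(T))\ge r/\xi-Q(0,0)>0 .
$$

There are three cases.

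- If $\alpha>1$, then $G$ is bounded. Hence $\delta(T)=0$ at low $T$, and $c=c_h(0,T)$ exactly.
- If $\alpha=1$, then $G\asymp\log\delta^{-1}$, so $\delta(T)$ is exponentially small in $1/T$. So is $\Delta=O(\delta\log^2\delta)$.
- If $1/2<\alpha<1$, then $G\asymp\delta^{\alpha-1}$ and $|G'|\asymp\delta^{\alpha-2}$. Hence $\delta(T)=O(T^{1/(1-\alpha)})=o(T^2)$, and $\Delta=O(\delta^\alpha)=o(T^{2\alpha})$.

In the last two cases (6) completes the proof. Every $\alpha$ is realized by some $M=VM_0V^T$, so every exponent in $(1,3]$ occurs.

The borderline is $\alpha=1/2$. Fix $r>0$ and $0<\eta<1$, and put

$$
\gamma=\frac{\pi^2}{3}\,\ell\sqrt\kappa,\qquad \Lambda=\frac{2r\sqrt\kappa}{\ell}.
$$

*Then*

$$
\frac{c(T)}{T}\to\gamma\qquad\text{as }\ \xi\to0,\ T\to0\ \text{ with }\ T\ge e^{-(1-\eta)\Lambda/\xi}. \tag{21}
$$

Here $G(\delta)\sim(\pi\ell/2)\,\delta^{-1/2}$. Insert this in (13), using the uniform convergence $\kappa(t)\to\kappa$ at small $y$ and $\chi\le\bar a/y^2$ elsewhere. As $\delta\to0$,

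$$
Q(\delta,0)\sim\frac\ell2\int_0^1\frac{dy}{\sqrt{\delta+\kappa y^2}}\sim\frac{r}{2\Lambda}\log\frac1\delta . \tag{22}
$$

For any fixed $\sigma>0$, Eqs. (5) and (22) give, in the regime (21),

$$
\xi Q(\sigma^2T^2,T)\le\xi Q(\sigma^2T^2,0)+\xi TG(\sigma^2T^2)\le(1-\eta+o(1))\,r .
$$

The right side is eventually below $r$, so (8) implies $\delta(T)\le\sigma^2T^2$. Thus $\delta(T)=o(T^2)$ and $\Delta=O(\sqrt\delta)=o(T)$. Equations (6) and (16) now give (21).

Integrate $c/T^2$ over the range (21) and let $\eta\to0$. This gives $\liminf_{\xi\to0}\xi\int c\,dT/T^2\ge\gamma\Lambda$. But $\gamma\Lambda=2\pi^2\kappa r/3$, which is the leading coefficient in (18). Therefore

$$
\lim_{\xi\to0}\ \xi\int_0^\infty\frac{c}{T^2}\,dT=\frac{2\pi^2}{3}\kappa r .
$$

The constant in (18) cannot be lowered, and $\Lambda$ in (21) cannot be raised. The exponentially small scale comes from a logarithmic divergence of zero-point motion, like the one that forbids Goldstone bosons in one space dimension [16].

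**RESULTS FOR THE SIMPLE-CUBIC LATTICE.** For the dispersion $\omega^2=3-\cos q_1-\cos q_2-\cos q_3$ used by YMM,

$$
\ell_0=\frac{\sqrt2}{3\pi^2},\qquad \kappa=\frac W3,
$$

where $W=1.5164\ldots$ is Watson's integral [17]. The perfect crystal has $c\sim B_0T^3$ with $B_0=4\sqrt2\,\pi^2/15$.

For Wigner disorder $\nu$ is a semicircle on $[0,4g]$. Then $\alpha=3/2$, $\ell=2/(3\pi g^{3/2})$ and $G(0)=1/g$. Equations (19) and (20) become

$$
\frac{c}{B_0T^3}\to
\begin{cases}
G(\delta_0)^{3/2}, & g<g_c(\xi),\\[2pt]
\big(1+\sqrt2\,\pi\kappa^{3/2}\big)\,g^{-3/2}\approx2.60\,g^{-3/2}, & g>g_c(\xi).
\end{cases} \tag{23}
$$

On the critical line, $c\le c_h(0,T)=O(T^3)$.

For $g<1/2$ and $\xi\to0$, the first line tends to $[\frac12+(\frac14-g^2)^{1/2}]^{-3/2}$. Up to the count of three polarizations, this is the amplitude of YMM with their factor 1.43 replaced by 1.

For $g>1/2$ and fixed $T$, $\delta(T)=0$ once $\xi$ is small enough. The second line therefore holds in their order of limits as well, and it contradicts their linear law.

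The origin of the disagreement can be located. Put $Z=-g^2\chi$, $1+\phi=2g+\delta$ and $s=z/t$. Equations (11) and (13) give $\chi=\int a\,(sa+z)^{-1}d\mu$ and $1/\chi=s+\epsilon$. The semicircle law gives $1/\chi=1+\phi+\epsilon+Z$. Hence $s=1+\phi+Z$, which at $z=-\omega^2$ is the self-energy equation (9) of [4]. In these variables

$$
L=\int\log(sa+z)\,d\mu+\frac{Z^2}{2g^2},
$$

as one checks from stationarity in $Z$, the $z$-derivative and the limit $z\to\infty$.

YMM switch on the disorder along $g\to vg$, $0\le v\le1$, with $\phi(v)=\max(2vg-1,0)$. Along this path $dL/dv=-(Z^2+v\phi'Z)/(g^2v^3)$. Writing $Z=R+iI$, the change in the density of frequencies is

$$
-\frac{1}{\pi g^2}\,\frac{\partial}{\partial\omega}\int_0^1\frac{dv}{v^3}\,\big[\,2R+v\phi'(v)\,\big]\,I . \tag{24}
$$

For $vg>1/2$ and small $\omega$, Eq. (13) gives $R\to-vg$ and $I\sim\sqrt{\kappa vg}\,\omega$. Since $v\phi'=2vg$, the bracket vanishes at $\omega=0$.

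Equation (8) of [4] has $\phi=2vg-1$ in place of $v\phi'$. That replacement adds a constant density of states at $\omega=0$, and hence a linear specific heat with coefficient

$$
\frac{\pi^2}{3}\,\frac{1}{\pi g^2}\int_{1/2g}^1\frac{dv}{v^3}\sqrt{\kappa vg}
=\pi\Big(\frac23\Big)^{5/2}\sqrt W\,\big[1-(2g)^{-3/2}\big].
$$

This is exactly their published $A(g)$.

The behaviour they sought is recovered if the random phases are placed in the eigenvalues of $M$ rather than in its entries. Take $M=V\,\mathrm{diag}(2\cos\theta_j)\,V^T$ with independent uniform $\theta_j$. Again $b=2$, so the harmonic threshold is $g=1/2$. Now, however, $\alpha=1/2$ and $\ell=1/(\pi\sqrt g)$. For every $g>1/2$, Eq. (21) gives

$$
c\sim\frac\pi3\sqrt{\frac{W}{3g}}\;T\approx\frac{0.745}{\sqrt g}\,T,
\qquad \Lambda=2\pi(2g-1)\sqrt{\frac{gW}{3}} . \tag{25}
$$

If $\xi\to0$ is taken first, then $\delta(T)\to0$ and $\Delta\to0$ at each $T>0$, and this linear law extends to $T=0$.

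These results concern the infinite-range quartic term in (1). They place no limit on local double wells such as those of [2,8]. Assumption (C) is needed for (14): for $K=A^2$, $Q(0,0)$ is finite although $n_0[0,\lambda]\sim\ell_0\lambda^{1/2}$. We have not computed the amplitude exactly on the critical line, and we have not treated the van Hove singularities discussed in [4].
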